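\documentclass[11pt]{report}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\bits}{\{0,1\}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\hnd}{h_{\mathrm{nd}}}
\newcommand{\hd}{h_{\mathrm{d}}}
\newcommand{\DD}{\mathcal{D}}

\title{Complete Pairs, Complete Equivalence Relations\\ and Optimal Proof Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when the disjoint NP pairs, and the polynomial time equivalence relations under component-wise reductions, have a complete member. An optimal propositional proof system is known to yield a complete disjoint NP pair. We prove the converse, assuming a polynomial time super-bit and the usual circuit lower bound for derandomising AM. Under these hypotheses Pudl\'ak's conjectures $\mathsf{DisjNP}$ and $\mathsf{CON}^N$ are therefore equivalent. With an ordinary pseudorandom generator of slightly superpolynomial security in place of the super-bit, we show that a complete polynomial time equivalence relation exists if and only if a p-optimal proof system does. This identifies a question of Fortnow and Grochow with one of Kraj\'\i\v{c}ek and Pudl\'ak. In the non-uniform setting, super-bits rule out a complete pair, and one-way functions rule out a complete equivalence relation unless the polynomial hierarchy collapses.
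\end{abstract}

\chapter{Introduction}

\begin{quote}
\textsc{Porter}\quad Faith, here's an equivocator, that could swear in both the scales against either scale.

\hfill William Shakespeare, \emph{Macbeth}
\end{quote}

\noindent The usual way to build a complete problem is to gather all the machines of a class into one. This works for NP, because any nondeterministic machine fitted with a polynomial clock defines a member of the class. It stops working when the machines have a promise to keep. We cannot tell by inspection that two machines never accept the same string, or that the pairs accepted by a third form a transitive relation, and a single machine that breaks its word will spoil the whole collection.

The known remedy is to ask each machine for a proof of good behaviour. On inputs of bounded length the promise is a propositional tautology. If there is an optimal proof system, one which is never much worse than any other, then every honest machine can supply short proofs in that one system, and the collection can be formed after all. It is widely conjectured that no optimal system exists. The conjecture only removes one method, however, and a complete problem might conceivably be obtained in a way that has nothing to do with proofs.

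We show that for two well studied classes there is no such way, provided that suitable pseudorandom generators exist. From any complete disjoint NP pair we construct an optimal proof system, and from any complete polynomial time equivalence relation a p-optimal one.

These results are conditional, and there is reason to expect that. If P were equal to NP both classes would have complete members, so an unconditional proof that they have none is out of reach. Moreover, relative to an oracle there is a complete pair but no optimal proof system.

\section{Outline}

Chapter~\ref{ch:prelim} states the hypotheses, explains the idea of the proofs and disposes of the easy implications. Chapter~\ref{ch:lit} describes what was known before. In Chapter~\ref{ch:pairs} we develop our two tools and apply them to disjoint pairs (Theorem~\ref{thm:pairs}). In Chapter~\ref{ch:eq} we apply them to equivalence relations and preorders (Theorem~\ref{thm:eq}), and then to the non-uniform versions of both classes (Theorem~\ref{thm:advice}). Chapter~\ref{ch:end} lists what remains open.

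\chapter{Preliminaries}\label{ch:prelim}

We use two reducibilities. A \emph{disjoint NP pair} is a pair $(A_0,A_1)$ of disjoint sets in NP. It reduces to $(U_0,U_1)$ if there is a polynomial time $f$ such that, for $b=0,1$:
\begin{equation}
x\in A_b\ \Longrightarrow\ f(x)\in U_b.
\end{equation}
A binary relation $F$ on strings reduces to a binary relation $E$ if there is a polynomial time $f$ such that:
\begin{equation}
xFy\iff f(x)\,E\,f(y).
\end{equation}
The second notion is variously called component-wise, kernel or strong equivalence reducibility. We write PEq and NPEq for the classes of equivalence relations in P and NP. A member of a class is \emph{complete} if all members reduce to it.

\section{Notation and terminology}

A \emph{proof system} is a polynomial time function $P$ from strings onto the propositional tautologies (\cite{CR79}). It \emph{simulates} $Q$ if for every $\pi$ there is a $\pi'$, of length polynomial in $|\pi|$, with $P(\pi')=Q(\pi)$. It \emph{p-simulates} $Q$ if $\pi'$ can be computed from $\pi$ in polynomial time. It is \emph{optimal} (\emph{p-optimal}) if it simulates (p-simulates) every proof system.

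Circuits have fan-in two, and the size $|C|$ counts all gates, inputs and outputs included. A circuit may output strings of varying length, by a fixed padding convention. A nondeterministic circuit has additional guess bits, and accepts an input if some guess makes it output 1. Polynomial bounds are taken to be increasing, and random choices are uniform and independent unless we say otherwise.

A \emph{generator} is a polynomial time function $G$ taking $n$ bits to $3n$ bits. Following Rudich (\cite{Rud97}), its \emph{nondeterministic hardness} $\hnd(n)$ is the least $s$ for which some nondeterministic circuit $A$ of size at most $s$ satisfies:
\begin{equation}\label{eq:hard}
\Pr_{y\in\bits^{3n}}[A\text{ accepts }y]-\Pr_{x\in\bits^n}[A\text{ accepts }G(x)]\ \ge\ \frac1s.
\end{equation}
The order of the terms matters, since a circuit can always make the difference negative by guessing $x$. The \emph{deterministic hardness} $\hd(n)$ is defined in the same way from deterministic circuits, so $\hd\ge\hnd$.

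Call a function $h$ \emph{explicitly superpolynomial} if $h(n)\ge n^{\alpha(n)}$ for all large $n$, where $\alpha:\mathbb N\to\mathbb N$ tends to infinity and is computable in time polynomial in $n$. For instance, $\alpha$ may be $\lfloor\log\log n\rfloor$. Our hypotheses are the following.
\begin{description}
\item[(S)] Some generator has explicitly superpolynomial nondeterministic hardness.
\item[(G)] Some generator has explicitly superpolynomial deterministic hardness.
\item[(H)] For some $\varepsilon>0$, some language in $\mathrm{DTIME}(2^{O(n)})$ needs nondeterministic circuits of size $2^{\varepsilon n}$ at all large lengths $n$.
\end{description}

A super-bit in Rudich's sense adds one bit to its seed and has nondeterministic hardness $2^{n^\varepsilon}$. He showed that it can be stretched to any polynomial length, and proposed a polynomial time candidate based on subset sum (\cite{Rud97}; see also \cite{TZ23}). Thus (S) follows from any polynomial time super-bit. Hypothesis (G) follows from (S). By \cite{HILL99} it also follows from a one-way function that circuits of size $n^{\log n}$ invert with probability at most $n^{-\log n}$. A single generator with $\hnd(n)\ge2^{\varepsilon n}$ gives all three hypotheses, as the complement of its range, suitably padded, witnesses (H).

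\section{Intuition}

Suppose that $(U_0,U_1)$ is a complete pair. We attach to each formula $\varphi$ two NP sets which are disjoint exactly when $\varphi$ is a tautology. A circuit $C$ mapping them into $U_0$ and $U_1$ is then evidence for $\varphi$, and completeness supplies a small $C$ whenever $\varphi$ has a short proof in any one fixed system. We would like to call $C$ a proof. The trouble is that the correctness of $C$ is a statement about exponentially many inputs.

All we can afford is to try $C$ on samples from the two sets. This is of use only if a false $\varphi$ forces $C$ to be wrong often. We arrange for the sets to consist of cryptographic commitments to 0 and to 1. When $\varphi$ is true the commitments are binding. When it is false, a typical commitment to 0 is also a commitment to 1, and no small nondeterministic circuit can accept the typical commitments to 1 while refusing these. If $C$ passes our trials it must then send some string into both $U_0$ and $U_1$. In effect the proof system has a single axiom, that $U_0$ and $U_1$ are disjoint.

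For an equivalence relation the single axiom is transitivity. Two commitments that can each be opened both ways give four points, and the trials force a chain of three equivalences whose ends are inequivalent.

\section{Basic results}

We begin with the form in which (H) is used.

\begin{definition}
A \emph{list function} assigns to each nondeterministic circuit $T$ a list $L(T)$ of polynomially many inputs, such that if $T$ accepts every string in $L(T)$ then it accepts more than $9/10$ of all its inputs.
\end{definition}

\begin{proposition}\label{prop:list}
Under (H) there is a list function computable in polynomial time. Without any hypothesis there is one computable in polynomial time with polynomial advice.
\end{proposition}
\begin{proof}
Miltersen and Vinodchandran (\cite{MV05}; see also \cite{BOV07}) construct from (H) a hitting set generator for co-nondeterministic circuits. That is, given a nondeterministic $T'$ we can list in polynomial time some inputs such that, if $T'$ accepts them all, it accepts at least half of its inputs. Apply this to the conjunction $T'$ of seven copies of $T$ on separate inputs, and let $L(T)$ consist of the seven parts of each listed string. This suffices because $(9/10)^7<1/2$.

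For the second claim, a circuit accepting at most $9/10$ of its inputs accepts $k$ random inputs with probability at most $(9/10)^k$. There are $2^{O(s\log s)}$ circuits of size $s$. Hence the prefixes of some $O(s^2)$ strings of length $s$ serve for all of them at once, and these strings are the advice.
\end{proof}

The next proposition is the usual passage from proof systems to complete problems (\cite{KMT03}), and we claim no novelty for it. The bookkeeping is that of Ianovski's complete computable preorder (\cite{Ian13}), with proofs in place of exhaustive checks.

\begin{proposition}\label{prop:easy}
If a p-optimal proof system exists, then there is a complete polynomial time preorder. If there is such a preorder, then PEq has a complete member.
\end{proposition}
\begin{proof}
Let $P$ be p-optimal. For a machine $M$ let $\tau(M,k,t)$ be a formula, constructed in time polynomial in $|M|+k+t$, which is a tautology exactly when $M$ halts within $t$ steps on all pairs of strings of length at most $k$ and defines a preorder on those strings. Call $(M,x,1^t,\pi)$ \emph{certified} if $P(\pi)=\tau(M,|x|,t)$. Place every string below itself, and place a certified $(M,x,1^t,\pi)$ below a certified $(M,x',1^{t'},\pi')$ when $M$ accepts $(x,x')$.

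Of two certified tuples, the one with the longer $x$ bounds the running time of $M$ on the pair, so the relation is in P. Of three, the one with the longest $x$ guarantees transitivity. Now let $M$ decide a preorder, in polynomial time $t(k)$ on strings of length at most $k$. Some proof system sends $1^k$ to $\tau(M,k,t(k))$ for all $k$, so we can compute a $P$-proof $\pi_k$ of this formula in time polynomial in $k$. Then $x\mapsto(M,x,1^{t(|x|)},\pi_{|x|})$ is a reduction.

Finally, a reduction of an equivalence relation to a preorder $R$ is also a reduction to the equivalence relation $R\cap R^{-1}$.
\end{proof}

\begin{proposition}\label{prop:npeq}
If NPEq has a complete member, then there is a complete disjoint NP pair.
\end{proposition}
\begin{proof}
Let $E$ be complete, and let $M$ be any deterministic machine deciding it. Define:
$$U_b=\{(x_0,x_1,1^t,y)\mid M\text{ rejects }(x_0,x_1)\text{ within }t\text{ steps, and }yEx_b\}.$$
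These sets are in NP, and are disjoint because $E$ is symmetric and transitive. Given a pair $(A_0,A_1)$, let $F$ have the two classes $\{0b\}\cup\{1x\mid x\in A_b\}$, all its other classes being singletons. Then $F$ is in NPEq, so it reduces to $E$ by some $f$. The machine $M$ rejects $(f(00),f(01))$ in some constant number $t$ of steps, and $x\mapsto(f(00),f(01),1^t,f(1x))$ reduces $(A_0,A_1)$ to $(U_0,U_1)$.
\end{proof}

\chapter{Literature Review}\label{ch:lit}

Our two problems come from different fields, and our tools from a third.

\section{Complete pairs in Proof Complexity}

Kraj\'\i\v{c}ek and Pudl\'ak (\cite{KP89}) asked whether optimal or p-optimal proof systems exist, and Razborov (\cite{Raz94}) asked the same of complete disjoint NP pairs. Razborov's theorem, in the form given by K\"obler, Messner and Tor\'an (\cite{KMT03}), is that an optimal proof system yields a complete pair. Gla\ss er, Selman, Sengupta and Zhang (\cite{GSSZ04}) built an oracle relative to which the converse fails. Beyersdorff and Sadowski (\cite{BS09}) characterise both kinds of existence question in a common framework.

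Pudl\'ak (\cite{Pud17}) writes $\mathsf{CON}^N$ for the conjecture that there is no optimal system and $\mathsf{DisjNP}$ for the conjecture that there is no complete pair, and asks for implications or oracle separations among these and related conjectures. The subsequent work, reviewed by Egidy (\cite{Egi26}), has mostly produced separations. We know of no earlier derivation of $\mathsf{DisjNP}$ from $\mathsf{CON}^N$ under pseudorandomness assumptions.

Egidy also shows that a tally oracle is enough to create p-optimal proof systems. Circuits can absorb such an oracle as advice, so we should not expect circuit lower bounds such as (S) and (H) to rule out optimal systems by themselves. Kraj\'\i\v{c}ek (\cite{Kra26}) has used a similar combination of hypotheses to refute the strong feasible disjunction property.

\section{Complete equivalence relations in Complexity Theory}

Blass and Gurevich (\cite{BG84}) studied whether a relation in PEq must have a polynomial time complete invariant, which is to ask whether equality is complete. Fortnow and Grochow (\cite{FG11}) showed that this would place UP inside BQP, and asked whether PEq has any complete member. Buss, Chen, Flum, Friedman and M\"uller (\cite{BCFFM11}) proved that PEq and NPEq have complete members exactly when they can be effectively listed. Finkelstein and Hescott (\cite{FH16}) gave further sufficient conditions, and singled out the existence of complete relations as their main open problem.

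For computable reductions, Ianovski, Miller, Ng and Nies (\cite{IMNN14}) showed that there is a complete $\Pi^0_1$ equivalence relation but no complete $\Pi^0_n$ one for $n\ge2$. Their negative result defeats a would-be reduction by using the transitivity of its target on a few points, as does our Lemma~\ref{lem:eqsound}.

\section{Equivocation in Cryptography}

The commitment scheme below is assembled from known parts. Single bits are committed by Naor's method (\cite{Nao91}), made non-interactive as by Barak, Ong and Vadhan (\cite{BOV07}). Scrambled truth tables go back to Brassard, Chaum and Cr\'epeau (\cite{BCC88}). Commitments which an NP witness can open both ways are due to Feige and Shamir (\cite{FS89}), and Canetti, Lindell, Ostrovsky and Sahai (\cite{CLOS02}) fill the unopened positions of such a commitment with random strings. What we observe is that this last device makes the security proof run in the one direction that \eqref{eq:hard} permits.

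Nearest to our use of these tools is Ilango's work on effectively zero-knowledge proofs (\cite{Ila25}). There too a counterexample to a tautology would act as a trapdoor, and the absence of an optimal proof system means that the trapdoor cannot always be ruled out.

\chapter{The case of disjoint pairs}\label{ch:pairs}

Sections~\ref{sec:tables} and \ref{sec:tests} serve for both of our main theorems. Throughout, we fix a generator $G$ and a list function $L$. Until Section~\ref{sec:advice} we assume (H) and take $L$ to be computable in polynomial time.

\section{Formulae and Commitments}\label{sec:tables}

For $n\ge1$, let $K_n$ be a nondeterministic circuit, constructed in time polynomial in $n$, that accepts exactly the strings $G(x)\oplus G(x')$ with $x,x'\in\bits^n$. Let $\rho_1,\dots,\rho_t$ be the list $L(K_n)$. As $K_n$ accepts at most $2^{2n}$ of its $2^{3n}$ inputs, it rejects some $\rho_k$. For a bit $\beta$ and a \emph{seed} $s=(x_1,\dots,x_t)\in(\bits^n)^t$, put:
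$$\Com(\beta;s)=(G(x_1)\oplus\beta\rho_1,\ \dots,\ G(x_t)\oplus\beta\rho_t).$$
We call the $t$ components \emph{blocks}. Looking at the $k$th block, we see that for all seeds $s,s'$:
\begin{equation}\label{eq:bind}
\Com(0;s)\neq\Com(1;s').
\end{equation}

Given a formula $\varphi$, compute in polynomial time a 3-CNF $\varphi^*$ which is unsatisfiable exactly when $\varphi$ is a tautology. Say it has $v$ variables and $m\ge1$ clauses, each of three literals. For $a\in\bits^v$, let $a[j]\in\bits^3$ list the values that $a$ gives to the variables of the three literals of clause $j$. Let $e_j$ be the triple of values making all three literals false. Then $a$ satisfies $\varphi^*$ if and only if $a[j]\ne e_j$ for every $j$. Note also that $(a\oplus r)[j]=a[j]\oplus r[j]$.

\begin{definition}
Let $n\ge|\varphi|$. A \emph{$(\varphi,n)$-table} is an array $c$ of strings $c_{j,u}\in\bits^{3nt}$, indexed by $1\le j\le m$ and $u\in\bits^3$.
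\begin{itemize}
\item A \emph{0-opening} of $c$ is a tuple $(r,s_1,\dots,s_m)$ with $r\in\bits^v$ such that $c_{j,\,e_j\oplus r[j]}=\Com(0;s_j)$ for every $j$.
\item A \emph{1-opening} of $c$ is a tuple $(a,s_1,\dots,s_m)$ with $a\in\bits^v$ such that $c_{j,\,a[j]}=\Com(1;s_j)$ for every $j$.
\end{itemize}
\end{definition}

Tables and openings have length polynomial in $n$, and openings can be checked in polynomial time.

\begin{lemma}\label{lem:bind}
If $\varphi$ is a tautology, no $(\varphi,n)$-table has both a 0-opening and a 1-opening.
\end{lemma}
\begin{proof}
Suppose a table has both, with first components $r$ and $a$. By \eqref{eq:bind}, $a[j]\neq e_j\oplus r[j]$ for every $j$. So $a\oplus r$ satisfies $\varphi^*$.
\end{proof}

For each $\varphi$ and $n\ge|\varphi|$ we define distributions $\DD_0$ and $\DD_1$. A sample of $\DD_b$ is a pair $(c,z)$, where $z$ is the $b$-opening of $c$ that the construction provides.
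\begin{description}
\item[$\DD_0$:] Choose $r$ at random. Let $c_{j,u}$ be a commitment to 0 if $u=e_j\oplus r[j]$ and a commitment to 1 otherwise, each with a fresh random seed.
\item[$\DD_1$:] Choose $a$ at random. Let each $c_{j,a[j]}$ be a commitment to 1 with a fresh random seed. Let all the other entries be uniformly random strings.
\end{description}
Both can be sampled exactly in time polynomial in $n$, whether or not $\varphi$ is a tautology.

\begin{lemma}\label{lem:equiv}
There is a polynomial $p_0$ with the following property. If $\varphi$ is not a tautology and $n\ge|\varphi|$, then there is a distribution $\DD_*$ on triples $(c,z_0,z_1)$ such that $(c,z_0)$ is distributed as $\DD_0$, and such that
\begin{equation}\label{eq:equiv}
\Pr_{\DD_*}[A\text{ accepts }(c,z_1)]\ \ge\ \Pr_{\DD_1}[A\text{ accepts }(c,z)]-\frac1{10}
\end{equation}
holds for every nondeterministic circuit $A$ with $p_0(n+|A|)<\hnd(n)$, and for every deterministic circuit $A$ with $p_0(n+|A|)<\hd(n)$.
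\end{lemma}
\begin{proof}
Fix an assignment $w$ satisfying $\varphi^*$. Draw $(c,z_0)$ from $\DD_0$ and put $a=r\oplus w$. Since $w[j]\ne e_j$, we have $a[j]\ne e_j\oplus r[j]$, so every $c_{j,a[j]}$ is a commitment to 1. Let $z_1$ consist of $a$ and the seeds of these entries. This defines $\DD_*$.

Let us compare $(c,z_1)$ with a sample of $\DD_1$. In both cases the opening is a uniformly random string, and it determines $m$ entries of the table. Condition on its value. Under $\DD_1$, the remaining $N=7mt$ blocks are independent and uniform. Under $\DD_*$ the conditioning also fixes $r=a\oplus w$, and hence all the committed bits. The remaining blocks are again independent, and the $i$th has the form $G(x)\oplus d_i$ for a random $x$ and a constant $d_i$.

Suppose that \eqref{eq:equiv} fails for $A$. By averaging, we may fix the opening so that $A$ is still more likely to accept under $\DD_1$ than under $\DD_*$, by more than $1/10$. Let $q_i$ be the probability that $A$ accepts when the first $i$ remaining blocks are drawn as in $\DD_*$ and the rest are uniform. Then $q_0-q_N>1/10$, so $q_{i-1}-q_i>1/(10N)$ for some $i$. By averaging again, we may fix all blocks but the $i$th and keep this inequality.

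Let $A'$ on input $y$ run $A$ with these fixed values and with $y\oplus d_i$ as the $i$th block. If $y$ is uniform then so is $y\oplus d_i$, and therefore:
$$\Pr_y[A'\text{ accepts }y]-\Pr_x[A'\text{ accepts }G(x)]>\frac1{10N}.$$
We obtained $A'$ by fixing some inputs of $A$ and negating others. The output was not negated, so $A'$ is a circuit of the same kind as $A$. The corresponding hardness of $G$ is thus at most $\max(|A'|,10N)$. This is bounded by a fixed polynomial in $n+|A|$, which we take as $p_0$.
\end{proof}

\section{Tests and Proof Systems}\label{sec:tests}

We now say what it means to try a circuit on samples, and show that this is enough to obtain a proof system.

\begin{definition}
A \emph{test} is a polynomial time map taking a formula $\varphi$, a number $n\ge|\varphi|$ in unary and a circuit $C$ to a nondeterministic circuit $T(\varphi,n,C)$. It is \emph{deterministic} if these circuits have no guess bits. We say that $C$ \emph{passes} at $(\varphi,n)$ if $T(\varphi,n,C)$ accepts all its inputs, and \emph{nearly passes} if it accepts more than $9/10$ of them.
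\begin{itemize}
\item The test is \emph{$h$-sound} if there is a polynomial $p$ such that $h(n)\le p(n+|C|)$ whenever $\varphi$ is not a tautology and $C$ nearly passes at $(\varphi,n)$.
\item The test is \emph{adequate} if for every proof system $Q$ there is a polynomial time algorithm which, given $\pi$ and $1^n$ with $n\ge|\pi|+|Q(\pi)|$, outputs a circuit that passes at $(Q(\pi),n)$.
\end{itemize}
\end{definition}

The inputs of $T(\varphi,n,C)$ should be thought of as random bits. Our tests are understood to reject if $C$ has the wrong number of inputs.

\begin{lemma}\label{lem:test}
Assume (H), and let $h$ be explicitly superpolynomial. If there is an adequate $h$-sound test, then there is an optimal proof system. If the test is deterministic, there is a p-optimal one.
\end{lemma}
\begin{proof}
Let $p$ witness soundness, and choose $\alpha$ and $n_0$ with $h(n)\ge n^{\alpha(n)}$ for $n\ge n_0$. We may assume $\alpha(n)\le n$. Define $P(\varphi,1^n,C,W)=\varphi$ provided that:
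\begin{enumerate}
\item $n\ge\max(n_0,|\varphi|)$ and $p(n+|C|)<n^{\alpha(n)}$;
\item for $T=T(\varphi,n,C)$, the string $W$ lists an accepting guess of $T$ for each member of $L(T)$.
\end{enumerate}
On any other input $P$ returns a fixed tautology. Both conditions can be checked in polynomial time.

First we check that $P$ proves only tautologies. By the second condition $C$ nearly passes. If $\varphi$ were not a tautology, we would have $h(n)\le p(n+|C|)<n^{\alpha(n)}\le h(n)$.

Next, let $Q$ be any proof system. The circuits that adequacy provides for $Q$ have size at most $q(n)$ for some polynomial $q$. As $\alpha$ tends to infinity, there is a constant $n_Q\ge n_0$ with $p(n+q(n))<n^{\alpha(n)}$ for all $n\ge n_Q$. Given $\pi$, put $n=\max(n_Q,|\pi|+|Q(\pi)|)$ and compute the circuit $C$. The first condition holds by the choice of $n$. Since $C$ passes, some $W$ of polynomial length satisfies the second. So $P$ simulates $Q$, and in particular proves every tautology.

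If the test is deterministic then $W$ is empty, and the whole $P$-proof is computed from $\pi$ in polynomial time.
\end{proof}

The explicit bound $n^{\alpha(n)}$ is needed only here: the proof system has to know how large a circuit it may trust.

\section{Complete Pairs and Optimality}

Let $U=(U_0,U_1)$ be any disjoint NP pair. The test $T_U$ expects a circuit $C$ that takes a $(\varphi,n)$-table to a string. It draws $(c^0,z^0)$ from $\DD_0$ and $(c^1,z^1)$ from $\DD_1$, and guesses witnesses for:
$$C(c^0)\in U_0\qquad\text{and}\qquad C(c^1)\in U_1.$$

\begin{lemma}\label{lem:pairsound}
The test $T_U$ is $\hnd$-sound.
\end{lemma}
\begin{proof}
Suppose that $\varphi$ is not a tautology and that $C$ nearly passes at $(\varphi,n)$. Then $\Pr_{\DD_b}[C(c)\in U_b]>9/10$ for both values of $b$. Let $A$ be a nondeterministic circuit that accepts $(c,z)$ exactly when $C(c)\in U_1$. Its size is bounded by a polynomial in $n+|C|$ that does not depend on $\varphi$ or $C$, so it is enough to show that $\hnd(n)\le p_0(n+|A|)$.

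If this fails, Lemma~\ref{lem:equiv} gives:
$$\Pr_{\DD_*}[C(c)\in U_0]>\frac9{10},\qquad\Pr_{\DD_*}[C(c)\in U_1]>\frac8{10}.$$
Some table $c$ then has $C(c)\in U_0\cap U_1$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:pairs}
Assume (S) and (H). Then there is a complete disjoint NP pair if and only if there is an optimal proof system.
\end{theorem}
\begin{proof}
An optimal proof system yields a complete pair without any hypothesis (\cite{Raz94,KMT03}). For the converse, let $G$ witness (S) and let $U$ be complete. By Lemmas~\ref{lem:test} and \ref{lem:pairsound}, we need only show that $T_U$ is adequate.

Given a proof system $Q$, let $A_b$ be the set of all $(\pi,1^n,c)$ such that $n\ge|\pi|+|Q(\pi)|$ and $c$ is a $(Q(\pi),n)$-table with a $b$-opening. Both sets are in NP. As $Q(\pi)$ is always a tautology, they are disjoint by Lemma~\ref{lem:bind}. Let $f$ reduce $(A_0,A_1)$ to $U$.

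From $\pi$ and $1^n$ we can construct in polynomial time a circuit computing $C(c)=f(\pi,1^n,c)$. Every table drawn from $\DD_b$ has a $b$-opening, so $C$ sends it into $U_b$. Hence $C$ passes at $(Q(\pi),n)$.
\end{proof}

\begin{corollary}\label{cor:npeq}
Assume (S) and (H). If NPEq has a complete member, then there is an optimal proof system.
\end{corollary}
\begin{proof}
Combine the theorem with Proposition~\ref{prop:npeq}.
\end{proof}

\chapter{The case of equivalence relations}\label{ch:eq}

A relation in PEq cannot guess an opening, so openings have to be written into the points that it compares. In return the test becomes deterministic. We can then use the weaker hypothesis (G) and reach the stronger conclusion of p-optimality.

\section{Complete Relations and p-Optimality}

Let $E$ be any member of PEq. The test $T_E$ expects a circuit $C$ that takes $(c^1,c^2,i,b,z)$ to a string, where $c^1,c^2$ are $(\varphi,n)$-tables, $i\in\{1,2\}$, $b$ is a bit and $z$ has the length of an opening. For bits $b_1,b_2$, let $V_{b_1b_2}(c^1,z^1,c^2,z^2)$ be the statement:
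\begin{equation}\label{eq:check}
C(c^1,c^2,1,b_1,z^1)\ E\ C(c^1,c^2,2,b_2,z^2)\iff b_1b_2=0.
\end{equation}
For each of the four choices of $(b_1,b_2)$, the test draws $(c^1,z^1)$ from $\DD_{b_1}$ and $(c^2,z^2)$ from $\DD_{b_2}$ and checks $V_{b_1b_2}$. It accepts if all four checks succeed. This is a deterministic test. The pattern of three agreements and one disagreement is that of the CHSH game (\cite{CHSH69}).

\begin{lemma}\label{lem:eqsound}
The test $T_E$ is $\hd$-sound.
\end{lemma}
\begin{proof}
Suppose that $\varphi$ is not a tautology and that $C$ nearly passes at $(\varphi,n)$, so that each check fails with probability less than $1/10$. If we fix either of the two samples in a check, what remains is computed from the other sample by a deterministic circuit of size at most $q(n+|C|)$, for a fixed polynomial $q$. Assume, towards a contradiction, that $p_0(n+q(n+|C|))<\hd(n)$. Then \eqref{eq:equiv} applies to all of these circuits.

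Draw $(c^1,z^1_0,z^1_1)$ and $(c^2,z^2_0,z^2_1)$ independently from $\DD_*$. In a check, replacing a sample of $\DD_0$ by $(c^i,z^i_0)$ leaves the probability of success unchanged. Replacing a sample of $\DD_1$ by $(c^i,z^i_1)$ lowers it by at most $1/10$: apply \eqref{eq:equiv} for each value of the other sample, and average. Replacing the two samples in turn, we obtain:
$$\Pr[V_{b_1b_2}(c^1,z^1_{b_1},c^2,z^2_{b_2})\text{ fails}]<\frac{1+b_1+b_2}{10}.$$
The four bounds add up to $8/10$, so for some choice of the two triples all four statements hold. For this choice put:
$$x_b=C(c^1,c^2,1,b,z^1_b),\qquad y_b=C(c^1,c^2,2,b,z^2_b).$$
By \eqref{eq:check} we have $x_1Ey_0$, $x_0Ey_0$ and $x_0Ey_1$, but not $x_1Ey_1$. This cannot happen in an equivalence relation.
\end{proof}

It is essential in the last step that $x_b$ does not depend on which opening of $c^2$ is in use. This is what a component-wise reduction provides.

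\begin{theorem}\label{thm:eq}
Assume (G) and (H). Then the following are equivalent:
\begin{enumerate}
\item There is a p-optimal proof system.
\item There is a complete polynomial time preorder.
\item There is a complete polynomial time equivalence relation.
\end{enumerate}
\end{theorem}
\begin{proof}
In view of Proposition~\ref{prop:easy}, we have to derive the first statement from the third. Let $G$ witness (G) and let $E$ be complete for PEq. By Lemmas~\ref{lem:test} and \ref{lem:eqsound}, it suffices to show that $T_E$ is adequate.

Let $Q$ be a proof system. A \emph{base} is a tuple $B=(\pi,1^n,c^1,c^2)$, where $n\ge|\pi|+|Q(\pi)|$ and $c^1,c^2$ are $(Q(\pi),n)$-tables. A \emph{point} over $B$ is a tuple $(B,i,b,z)$, where $z$ is a $b$-opening of $c^i$. We call $i$ its side and $b$ its bit. Define a relation $F$ as follows:
\begin{itemize}
\item A string that is not a point is related only to itself.
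\item Points over different bases are unrelated.
\item Two points over the same base are related, unless they lie on different sides and both have bit 1.
\end{itemize}
This relation is decidable in polynomial time.

Let us check that it is an equivalence relation. Fix a base. By Lemma~\ref{lem:bind}, all points on the same side have the same bit. If both sides are occupied and both bits are 1, the points over this base fall into two classes, one for each side. In every other case they are all related to one another.

So $F$ is in PEq, and it reduces to $E$ by some $f$. From $\pi$ and $1^n$ we can construct in polynomial time a circuit computing:
$$C(c^1,c^2,i,b,z)=f((\pi,1^n,c^1,c^2),i,b,z).$$
In each check of $T_E$, the two arguments passed to $f$ are points on different sides of one base, with bits $b_1$ and $b_2$. They are related by $F$ exactly when $b_1b_2=0$. Thus \eqref{eq:check} always holds, and $C$ passes at $(Q(\pi),n)$.
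\end{proof}

\begin{corollary}\label{cor:none}
Assume (S) and (H). If there is no optimal proof system, then none of the following classes has a complete member: the disjoint NP pairs, PEq, NPEq, the polynomial time preorders.
\end{corollary}
\begin{proof}
Hypothesis (S) implies (G), and a p-optimal system is optimal. Apply Theorem~\ref{thm:pairs}, Corollary~\ref{cor:npeq} and Theorem~\ref{thm:eq}.
\end{proof}

\section{Completeness with advice}\label{sec:advice}

We now allow polynomial advice everywhere: in the members of a class, in its complete member and in the reductions. Optimal proof systems then drop out of the statements, and hardness need only be superpolynomial in the ordinary sense of eventually exceeding every polynomial.

\begin{theorem}\label{thm:advice}
With respect to reductions computed by polynomial size circuits:
\begin{enumerate}
\item If there is a one-way function secure against polynomial size circuits, and the equivalence relations in $\mathrm{P/poly}$ have a complete member, then $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.
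\item If some generator has superpolynomial nondeterministic hardness, then the disjoint pairs of $\mathrm{NP/poly}$ sets have no complete member.
\end{enumerate}
\end{theorem}
\begin{proof}
In the first case, \cite{HILL99} gives a generator for which $h=\hd$ is superpolynomial, and we let $T=T_E$ for a complete $E$. In the second, put $h=\hnd$, suppose that $U$ is complete and let $T=T_U$. In both cases use the list function with advice from Proposition~\ref{prop:list}. The commitments and the test are then computable in polynomial time with polynomial advice. The test is still $h$-sound, because Lemmas~\ref{lem:equiv}, \ref{lem:pairsound} and \ref{lem:eqsound} use only bounds on the sizes of circuits and lists.

Let $\mu(\varphi,n)$ be the least size of a circuit passing at $(\varphi,n)$, or $\infty$ if there is none. For each large $n$, choose a tautology $\varphi_n$ of length at most $n$ that maximises $\mu(\varphi_n,n)$. Repeat the construction of $F$ in Theorem~\ref{thm:eq}, or of $(A_0,A_1)$ in Theorem~\ref{thm:pairs}, omitting $\pi$ and using $\varphi_n$ in place of $Q(\pi)$. With $\varphi_n$ as advice the result belongs to the class in question. As before, its reduction to $E$ or $U$ provides passing circuits, so $\mu(\varphi_n,n)\le q(n)$ for some polynomial $q$. By the choice of $\varphi_n$, the same bound holds for every tautology of length $n$.

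We claim that, for large $n$, a formula $\varphi$ of length $n$ is a tautology if and only if there is a $C$ of size at most $q(n)$ such that $T(\varphi,n,C)$ accepts every string in $L(T(\varphi,n,C))$. We have just proved the forward direction. If such a $C$ exists and $\varphi$ is not a tautology, soundness gives $h(n)\le p(n+q(n))$, which holds for only finitely many $n$. The claim places the tautologies in NP/poly, so $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.

This proves the first statement. In the second case it follows that the complement of the range of $G$ has polynomial size nondeterministic circuits. For these the left side of \eqref{eq:hard} is at least $3/4$, contrary to the hardness of $G$.
\end{proof}

\begin{corollary}
Suppose that there is a one-way function secure against polynomial size circuits and that the polynomial hierarchy does not collapse. Then some equivalence relation decidable by polynomial size circuits has no complete invariant computable by polynomial size circuits.
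\end{corollary}
\begin{proof}
A complete invariant is a reduction to equality, so otherwise equality would be complete. The theorem would give $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, which collapses the hierarchy to its third level (\cite{Yap83}).
\end{proof}

Unlike the evidence against complete invariants in \cite{FG11}, this requires neither unique witnesses nor hardness for quantum computers. On the other hand, the relation it provides is non-uniform.

\chapter{Conclusion}\label{ch:end}

Under our hypotheses, two questions about complete problems turn out to be the two questions of Kraj\'\i\v{c}ek and Pudl\'ak. A complete disjoint NP pair exists exactly when an optimal proof system does, and a complete polynomial time equivalence relation exactly when a p-optimal one does. In each case an arbitrary complete object, however it was obtained, can be made to vouch for every efficiently provable tautology.

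For NPEq we have only a necessary condition. The transitivity of an NP relation is a $\Pi^p_2$ statement, and it is not clear that propositional proofs suffice to enforce it. We also do not know whether (S) can be weakened to Rudich's demi-bit conjecture, since the averaging in Lemma~\ref{lem:equiv} uses the full strength of \eqref{eq:hard}.

The most conspicuous gap concerns classes of languages. Our sets $A_0$ and $A_1$ leave most tables unclassified, and their witnesses need not be unique.

\begin{question}
Under a standard pseudorandomness hypothesis, does a complete set for $\mathrm{NP}\cap\mathrm{coNP}$, or for UP, yield an optimal proof system?
\end{question}

\end{document}
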